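\documentclass[11pt]{article}

\title{Delimiting the Nonlinear Dvoretzky Phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\dimp}{\dim_{\mathrm{P}}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ham}{\mathrm{Ham}}

\begin{document}
\maketitle

\begin{abstract}
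A \emph{nonlinear Dvoretzky theorem} says that every compact metric space has an almost ultrametric subset of comparable size. Such theorems are known when size is measured by log-cardinality, by Hausdorff dimension, or by Talagrand's $\gamma_2$ functional. Mendel and Naor (2013) asked which notions of dimension admit one, and whether a single principle is responsible.

We answer this question for all \emph{pointwise dimensions}. These are obtained from the point-to-set formula of J. Lutz, N. Lutz, and Mayordomo by replacing the growth rate of a point's Kolmogorov complexity with a general Borel functional $\Phi$. Our first main result is a Frostman lemma that holds for every such functional. Our second is that $\Phi$ admits a nonlinear Dvoretzky theorem \emph{if and only if} halving the number of bits at every precision lowers $\Phi$ by at most a constant factor. The principle behind this also contains the three known cases.

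Our third main result shows that a standard dimension outside this class has no such theorem. There is a compact space of Minkowski dimension 1 in which every subset that is bi-Lipschitz to a subset of Hilbert space has lower Minkowski dimension 0.
\end{abstract}

\section{Introduction}

Few things are true of all metric spaces. One of them is that there is always a large subset on which the distances are, up to a bounded factor, those of an ultrametric. Statements of this kind are called \emph{nonlinear Dvoretzky theorems},\footnote{Separable ultrametric spaces embed isometrically into Hilbert space, so these statements produce almost Euclidean subsets.} and they have been proven for one meaning of ``large'' at a time. For cardinality, the line of work begun by Bourgain, Figiel, and Milman~\cite{BFM} led to subsets with $n^{1-\varepsilon}$ points and distortion $O(1/\varepsilon)$ in every $n$-point space~\cite{BLMN,MN07,NT}. For the $\gamma_2$ functional, the theorem is the core of Talagrand's work on majorizing measures~\cite{Tal}. For Hausdorff dimension, it is due to Mendel and Naor~\cite{MN}, who were answering a question of Tao. They then asked for which notions of dimension every compact metric space has an almost ultrametric subset of proportional dimension. Having listed these three notions, they wrote~\cite[Question 1.11]{MN}:
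\begin{quote}
Is there an overarching principle here?
\end{quote}

This paper finds such a principle by way of the theory of computing. Let $p^A_x(r)$ be the number of bits needed to specify a point $x$ to within $2^{-r}$, given access to an oracle $A$. (Precise definitions are in Sections~\ref{sec:skel} and~\ref{sec:point}.) The \emph{point-to-set principle} was proven for Euclidean spaces by J. Lutz and N. Lutz~\cite{LL}, and for separable metric spaces and gauge families by J. Lutz, N. Lutz, and Mayordomo~\cite{LLM}. It expresses the Hausdorff and packing dimensions of a set $E$ as
\begin{equation}\label{eq:p2s}
\dimh(E)=\min_{A}\sup_{x\in E}\liminf_{r\to\infty}\frac{p^A_x(r)}{r}
\quad\text{and}\quad
\dimp(E)=\min_{A}\sup_{x\in E}\limsup_{r\to\infty}\frac{p^A_x(r)}{r}.
\end{equation}
To show that a set is large, it is thus enough to find in it, for each oracle, one point that is hard to describe.

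The two formulas in~\eqref{eq:p2s} differ only in how they turn the \emph{profile} $p^A_x$ into a number. We allow any monotone Borel functional $\Phi$ that ignores bounded changes of precision and logarithmic error terms, and we call
\begin{equation}\label{eq:def}
\dim^\Phi(E)=\inf_{A}\sup_{x\in E}\Phi\big(p^A_x\big)
\end{equation}
a \emph{pointwise dimension}. Although~\eqref{eq:def} mentions oracles, it can be rewritten in terms of measures alone, so our results are theorems of ordinary metric geometry.

Our first main result (Theorem~\ref{thm:frost}) is a Frostman lemma for arbitrary Borel classes of profiles. The usual Frostman lemma compares the masses of all balls with one gauge function that is chosen in advance. That is not enough here, because $\Phi$ may be large at different points for unrelated reasons and at unrelated scales. We let the gauge vary with the point. The result says that, if every oracle leaves some point with a profile in a given class, then there is a single measure whose local decay follows a member of that class, up to logarithmic terms, at \emph{every} point of its support.

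Combining this with the ultrametric skeletons of~\cite{MN} gives the overarching principle (Theorem~\ref{thm:prof}). Whatever Borel property the complexity of points is guaranteed to have in $X$, there is an almost ultrametric subset in which it is guaranteed after a proportional loss of bits. Our second main result (Theorem~\ref{thm:char}) shows that this loss is the only obstacle. Let $R_\Phi(D)$ be the fraction of $\dim^\Phi$ that can always be retained by a subset with distortion $D$, and let $\kappa_\Phi(\theta)$ be the fraction of $\Phi$ that is always retained when a profile is multiplied by $\theta$. We prove that, for all $D>9$,
\begin{equation}\label{eq:main}
\kappa_\Phi\Big(1-\frac{9}{D}\Big)\leq R_\Phi(D)\leq\kappa_\Phi\Big(1-\frac{1}{2D+2}\Big).
\end{equation}
It follows that $\dim^\Phi$ has a nonlinear Dvoretzky theorem exactly when $\kappa_\Phi(1/2)>0$, and that every distortion $D>2$ then suffices.

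Our third main result (Theorem~\ref{thm:mink}) is that lower Minkowski dimension, which is not pointwise, has no nonlinear Dvoretzky theorem, even for embeddings into Hilbert space with any finite distortion.

The closest earlier work is as follows. The skeleton theorem, which we use without reproving, already yields the three known cases~\cite{MN,MN2}; see also~\cite{Men}. Mal\'y and Zindulka~\cite{MZ} found subsets of nearly full packing dimension with Lipschitz embeddings into ultrametric spaces. Frostman-type results in metric spaces are due to Howroyd~\cite{How} for Hausdorff measure and to Joyce and Preiss~\cite{JP} for packing measure. Cutler~\cite{Cut} proved duality formulas for both dimensions in Euclidean spaces, and Miyabe~\cite{Miy} recently gave a classical form of~\eqref{eq:p2s} there. Each of these treats one or two specific dimensions. To our knowledge, neither a theorem for general $\Phi$ nor a necessary and sufficient condition was previously available.

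The question of Mendel and Naor is deliberately open-ended, and we do not classify arbitrary set functions. What we settle completely is its restriction to pointwise dimensions.

\section{Ultrametric Skeletons}\label{sec:skel}

Throughout, $(X,\rho)$ is a nonempty compact metric space, $\N=\{0,1,\ldots\}$, and logarithms are in base 2. A \emph{measure} is a Borel probability measure unless we say otherwise. We write $B(x,\delta)$ for closed balls and $B^\circ(x,\delta)$ for open balls. The \emph{lower} and \emph{upper Minkowski dimensions} of $E\subseteq X$ are the lower and upper limits of $\log N(E,2^{-r})/r$, where $N(E,\delta)$ is the least number of sets of diameter at most $\delta$ that cover $E$.

\begin{defn}[distortion]
A set $S\subseteq X$ is \emph{$D$-ultrametric} if there is an ultrametric $u$ on $S$ with $\rho\leq u\leq D\rho$.
\end{defn}

\begin{defn}[skeleton]
Let $\mu$ be a measure on a compact set $K\subseteq X$, let $\theta\in(0,1]$, and let $a\geq1$. A closed set $S\subseteq K$ is a \emph{$(\theta,a)$-skeleton} of $\mu$ if
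\[\sum_j\mu\big(B(x_j,a\delta_j)\big)^\theta\geq1\]
whenever countably many balls $B(x_j,\delta_j)$ with centers in $K$ cover $S$.
\end{defn}

The set $K$ itself is always a $(1,1)$-skeleton of $\mu$.

\begin{theorem}[Mendel and Naor {\cite[Theorems 1.5 and 1.9]{MN}}]\label{thm:skel}
For every $D>2$ there are $\theta_D\in(0,1)$ and $a_D\geq1$ such that every measure on a compact metric space has a $D$-ultrametric $(\theta_D,a_D)$-skeleton. For $D>9$ one may take $\theta_D=1-9/D$.
\end{theorem}

We fix these constants, with $\theta_D=1-9/D$ for $D>9$.

\section{Pointwise Dimensions}\label{sec:point}

We use the framework of~\cite{LLM}. Fix a function $f:\{0,1\}^*\to X$ whose range $Q$ is dense. Let $\C^A(w)$ be the plain Kolmogorov complexity of a string $w$ relative to an oracle $A\subseteq\N$, so that at most $2^n$ strings have complexity exactly $n$. For $x\in X$ and $\delta>0$, put
\[\C^A_\delta(x)=\min\{\C^A(w)\mid\rho(f(w),x)<\delta\}.\]
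For an oracle $A$ and a measure $\mu$, we write
\[p^A_x(r)=\C^A_{2^{-r}}(x)\quad\text{and}\quad p^\mu_x(r)=\log\frac{1}{\mu(B(x,2^{-r}))}.\]
All of our error terms are multiples of
\[\ell(r,t)=\log(r+2)+\log(t+2).\]
Note that $\ell\geq2$ and that
\begin{equation}\label{eq:sum}
\sum_{r,t\in\N}2^{-2\ell(r,t)}=\Big(\sum_{j\geq2}j^{-2}\Big)^2<\frac12.
\end{equation}

\begin{observation}\label{obs:code}
There is an absolute constant $c_0$ with the following property. For every family of finite sets $F_{r,t}\subseteq Q$ indexed by $r,t\in\N$, there is an oracle $A$ such that
\[\C^A_\delta(x)\leq\log|F_{r,t}|+2\ell(r,t)+c_0\]
whenever some point of $F_{r,t}$ is at distance less than $\delta$ from $x$.
\end{observation}
\begin{proof}
Let $A$ list a name for each point of each $F_{r,t}$. A name is determined by self-delimiting codes for $r$ and $t$, followed by a position in the list for $F_{r,t}$.
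\end{proof}

\begin{defn}[pointwise dimension]
A \emph{profile} is a nondecreasing function $p:\N\to[0,\infty)$. For profiles $p$ and $q$, we write $p\preceq q$ if there is a $c\in\N$ such that
\[p(r)\leq q(r+c)+c\,\ell(r,p(r))\quad\text{for all }r\in\N.\]
A \emph{dimension functional} is a Borel function $\Phi$ from the set of profiles to $[0,\infty]$ such that $p\preceq q$ implies $\Phi(p)\leq\Phi(q)$. Its \emph{pointwise dimension} $\dim^\Phi$ is defined by~\eqref{eq:def}.
\end{defn}

We will often absorb error terms in the following way.

\begin{observation}\label{obs:absorb}
Let $p$ and $q$ be profiles, $\theta\in(0,1]$, and $c\in\N$. If, for all $r$,
\[\theta p(r)\leq q(r+c)+c\,\ell(r+c,p(r))+c\,\ell(r+c,q(r+c))+c,\]
then $\theta p\preceq q$.
\end{observation}
\begin{proof}
There is nothing to check at those $r$ for which $q(r+c)\geq p(r)$. At all other $r$, both values of $\ell$ above are at most $\ell(r,\theta p(r))+\log(c+1)+\log(1/\theta)$.
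\end{proof}

If $p\preceq q$, then $(1-\eta)p(r)\leq q(r+c)+O(\log(r+2))$ for each $\eta>0$. From this it is routine to verify that the following are dimension functionals.
\begin{enumerate}
\item $\liminf_r p(r)/r$ and $\limsup_r p(r)/r$. These give Hausdorff and packing dimension~\cite[Theorems 4.1 and 4.2]{LLM}.
\item $\liminf_r\log(p(r)+2)/r$ and $\limsup_r\log(p(r)+2)/r$. These give the Hausdorff and packing dimensions for the gauge family $\delta\mapsto2^{-\delta^{-s}}$, which is suited to infinite-dimensional spaces such as hyperspaces~\cite[Theorems 3.7, 4.1, and 4.2]{LLM}.
\item The windowed rate $\limsup_r\min_{r\leq k\leq2r}p(k)/k$ and the average rate $\liminf_r\frac1r\sum_{k=1}^r p(k)/k$.
\item The second-order coefficient $\limsup_r\max\{p(r)-r,0\}/\sqrt r$.
\end{enumerate}

Pointwise dimensions are intrinsic, and they can be defined without computability. The proof of this is in the appendix.

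\begin{lemma}\label{lem:classical}
Let $\Phi$ be a dimension functional, and let $E\subseteq X$ be nonempty.
\begin{enumerate}
\item $\dim^\Phi(E)=\inf_\mu\sup_{x\in E}\Phi(p^\mu_x)$, where $\mu$ ranges over the measures with support $X$.
\item If $g$ is a Lipschitz map from $E$ into another compact metric space, then $\dim^\Phi(g(E))\leq\dim^\Phi(E)$. In particular, $\dim^\Phi(E)$ depends on neither $f$ nor the ambient space.
\end{enumerate}
\end{lemma}

By a \emph{precision sequence} we mean here any sequence $\delta_0,\delta_1,\ldots$ of positive reals. The next lemma is our source of complex points.

\begin{lemma}\label{lem:point}
Let $S$ be a $(\theta,a)$-skeleton of $\mu$. For every precision sequence and every oracle $A$, there is a point $x\in S$ such that, for all $r\in\N$,
\[\theta\log\frac{1}{\mu(B(x,2a\delta_r))}\leq\C^A_{\delta_r}(x)+2\ell\big(r,\C^A_{\delta_r}(x)\big).\]
\end{lemma}
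\begin{proof}
Call $x\in S$ \emph{$(r,n)$-bad} if $\C^A_{\delta_r}(x)=n$ and $\mu(B(x,2a\delta_r))^\theta<2^{-n-2\ell(r,n)}$. For each string $w$ of complexity $n$ such that $B^\circ(f(w),\delta_r)$ contains an $(r,n)$-bad point, choose one such point $y$ and take the ball $B(y,2\delta_r)$. These are at most $2^n$ balls, and they cover all $(r,n)$-bad points. Summing $\mu(B(y,2a\delta_r))^\theta$ over the balls chosen for all $r$ and $n$ gives less than $1/2$, by~\eqref{eq:sum}. Hence the balls do not cover $S$, and some $x\in S$ is not bad for any pair $(r,n)$.
\end{proof}

\section{The General Frostman Principle}\label{sec:frost}

In this section we pass in the opposite direction, from complex points to measures.

\begin{defn}[realization]
Fix a precision sequence. A set $E\subseteq X$ \emph{realizes} a class $\cP\subseteq\N^\N$ if, for every oracle $A$, there are $x\in E$ and $p\in\cP$ such that $\C^A_{\delta_r}(x)\geq p(r)$ for all $r\in\N$.
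\end{defn}

\begin{theorem}[general Frostman principle]\label{thm:frost}
Fix a precision sequence, and let $E\subseteq X$ and $\cP\subseteq\N^\N$ be analytic. If $E$ realizes $\cP$, then there are a compact set $K\subseteq E$ and a measure $\mu$ on $K$ with the following property. For every $x\in K$ there is a $p\in\cP$ such that, for all $r\in\N$,
\begin{equation}\label{eq:frost}
\log\frac{1}{\mu(B(x,\delta_r/16))}\geq p(r)-6\ell(r,p(r))-c_0-2.
\end{equation}
\end{theorem}

The proof works in the Polish space $\Omega=X\times\N^\N$, where each point carries its own gauge. Let $\eta_r=\delta_r/3$, and choose finite sets $N_r\subseteq X$ such that every point of $X$ is at distance less than $\eta_r/2$ from $N_r$. For $r,t\in\N$ and $z\in N_r$, define the open \emph{cell}
\[U(r,t,z)=\{(x,p)\in\Omega\mid\rho(x,z)<\eta_r\text{ and }p(r)=t\}.\]
For a real-valued function $w$ on the triples $(r,t,z)$, put
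\[M_w(r,t)=\sum_{z\in N_r}|w(r,t,z)|,\qquad b(r,t)=2^{t-4\ell(r,t)},\qquad\|w\|=\Bigg(\sum_{r,t}\frac{M_w(r,t)^2}{b(r,t)^2}\Bigg)^{1/2}.\]
When $w\geq0$, let $G_w=\sum_{r,t,z}w(r,t,z)\mathbf{1}_{U(r,t,z)}$. For $Z\subseteq\Omega$, define
\[\capa(Z)=\inf\{\|w\|\mid w\geq0\text{ and }G_w\geq1\text{ on }Z\},\]
with $\inf\emptyset=\infty$. This is a modulus in the sense of Fuglede~\cite{Fug}. The outer $\ell^2$ norm is there to make the space of weights reflexive. The use of reflexivity to prove capacitability comes from the theory of moduli; see Ambrosio, Di Marino, and Savar\'e~\cite{ADS}. The second part of the next lemma adapts Howroyd's Hahn--Banach argument~\cite{How}. Both parts are proven in the appendix.

\begin{lemma}\label{lem:cap}\leavevmode
\begin{enumerate}
\item If $W\subseteq\Omega$ is analytic, then $\capa(W)=\sup\{\capa(L)\mid L\subseteq W\text{ is compact}\}$.
\item If $L\subseteq\Omega$ is compact and $\capa(L)>0$, then there is a measure $\nu$ on $L$ such that, for every cell,
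\[\nu(U(r,t,z))\leq\frac{1}{\capa(L)\,b(r,t)}.\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:frost}]
Let $W=E\times\cP$. We first show that
\begin{equation}\label{eq:caplow}
\capa(W)\geq2^{-c_0}.
\end{equation}
Suppose instead that $w\geq0$ satisfies $G_w\geq1$ on $W$ and $\|w\|<2^{-c_0}$. We turn $w$ into an oracle that compresses every point of $E$. Let $\beta_r=1/((r+1)(r+2))$, so that $\sum_r\beta_r=1$, and let
\[H(r,t)=\Bigg\{x\in X\;\Bigg|\;\sum_{z\in N_r\cap B^\circ(x,\eta_r)}w(r,t,z)\geq\beta_r\Bigg\}.\]
Since $G_w\geq1$ on $W$, each $(x,p)\in W$ satisfies $x\in H(r,p(r))$ for some $r$.

Choose a maximal subset of $H(r,t)$ whose points are at mutual distances at least $2\eta_r$. The open balls of radius $\eta_r$ about these points are disjoint, so their number is at most
\[\frac{M_w(r,t)}{\beta_r}<2^{-c_0}\,b(r,t)\,(r+2)^2\leq2^{t-2\ell(r,t)-c_0}.\]
Move each of these points by less than $\eta_r$ to a point of $Q$, and call the resulting set $F_{r,t}$. By maximality, every point of $H(r,t)$ is at distance less than $3\eta_r=\delta_r$ from $F_{r,t}$. Observation~\ref{obs:code} now gives an oracle $A$ with $\C^A_{\delta_r}(x)<t$ for all $r$, all $t$, and all $x\in H(r,t)$. Thus every $(x,p)\in W$ has $\C^A_{\delta_r}(x)<p(r)$ for some $r$. This contradicts the assumption that $E$ realizes $\cP$, so~\eqref{eq:caplow} holds.

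By~\eqref{eq:caplow} and Lemma~\ref{lem:cap}, there are a compact set $L\subseteq W$ and a measure $\nu$ on $L$ such that, for every cell,
\begin{equation}\label{eq:cells}
\nu(U(r,t,z))\leq2^{c_0+1-t+4\ell(r,t)}.
\end{equation}
Let $\mu_0$ be the projection of $\nu$ to $X$. The bound~\eqref{eq:cells} does not yet control $\mu_0$, because one ball can receive mass from many values of $t$. We therefore discard the pairs for which this happens. Let $h(r,t)=2^{c_0+1-t+6\ell(r,t)}$, and define
\[V(r,t)=\{x\in X\mid\mu_0(B^\circ(x,\eta_r/4))>h(r,t)\}\]
and
\[Z(r,t)=\{(x,p)\in\Omega\mid x\in V(r,t)\text{ and }p(r)=t\}.\]
These sets are open, since $\mu_0(B^\circ(x,\eta_r/4))$ is lower semicontinuous in $x$.

Choose a maximal subset of $V(r,t)$ whose points are at mutual distances at least $\eta_r/2$. By disjointness of the corresponding balls, it has at most $1/h(r,t)$ points. Every point of $V(r,t)$ is at distance less than $\eta_r/2$ from one of them, and each of them is at distance less than $\eta_r/2$ from a point of $N_r$. Hence $Z(r,t)$ is covered by at most $1/h(r,t)$ cells $U(r,t,z)$, and~\eqref{eq:cells} gives
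\[\nu(Z(r,t))\leq2^{-2\ell(r,t)}.\]
By~\eqref{eq:sum}, the compact set $L'=L\setminus\bigcup_{r,t}Z(r,t)$ has $\nu(L')>1/2$.

Let $K$ be the projection of $L'$ to $X$, and let $\mu$ be the projection of the normalized restriction of $\nu$ to $L'$. Then $K\subseteq E$ is compact, and $\mu\leq2\mu_0$. Given $x\in K$, choose $p\in\cP$ with $(x,p)\in L'$. For every $r$ we have $x\notin V(r,p(r))$ and $\delta_r/16<\eta_r/4$, so
\[\mu(B(x,\delta_r/16))\leq2h(r,p(r)),\]
which is~\eqref{eq:frost}.
\end{proof}

\begin{corollary}[duality]\label{cor:dual}
For every dimension functional $\Phi$ and every nonempty analytic $E\subseteq X$,
\[\dim^\Phi(E)=\sup_{\supp\,\mu\subseteq E}\ \inf_{x\in\supp\,\mu}\Phi(p^\mu_x).\]
\end{corollary}
\begin{proof}
Take $\delta_r=2^{-r}$. If $\supp\,\mu\subseteq E$, then Lemma~\ref{lem:point}, applied to the $(1,1)$-skeleton $\supp\,\mu$, gives for each oracle $A$ a point $x\in\supp\,\mu$ with $p^\mu_x\preceq p^A_x$. So the left side is at least the right side.

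Conversely, if $s<\dim^\Phi(E)$, then $E$ realizes the Borel class
\begin{equation}\label{eq:class}
\cP_s=\{p\in\N^\N\mid p\text{ is a profile and }\Phi(p)>s\}.
\end{equation}
Let $\mu$ be given by Theorem~\ref{thm:frost}. For each $x\in\supp\,\mu$ there is a $p\in\cP_s$ with $p\preceq p^\mu_x$, so $\Phi(p^\mu_x)>s$.
\end{proof}

\section{Nonlinear Dvoretzky Theorems}\label{sec:dvo}

We begin with the overarching principle. It assumes nothing about the class $\cP$ beyond analyticity.

\begin{theorem}[nonlinear Dvoretzky theorem for profiles]\label{thm:prof}
Fix a precision sequence, let $D>2$, and let $E\subseteq X$ and $\cP\subseteq\N^\N$ be analytic. If $E$ realizes $\cP$, then there is a compact $D$-ultrametric set $S\subseteq E$ with the following property. For every oracle $A$ there are $x\in S$ and $p\in\cP$ such that, for all $r\in\N$,
\begin{equation}\label{eq:prof}
\C^A_{\delta_r/(32a_D)}(x)\geq\theta_D\,p(r)-8\ell(r,p(r))-c_0-2.
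\end{equation}
\end{theorem}
\begin{proof}
Let $K$ and $\mu$ be given by Theorem~\ref{thm:frost}, and let $S\subseteq K$ be a $D$-ultrametric $(\theta_D,a_D)$-skeleton of $\mu$. Given $A$, let $x\in S$ be the point provided by Lemma~\ref{lem:point} for the precisions $\delta_r/(32a_D)$. Let $p\in\cP$ satisfy~\eqref{eq:frost} at $x$. Fix $r$, and write $n$ for the left side of~\eqref{eq:prof}. Then
\[n+2\ell(r,n)\geq\theta_D\log\frac{1}{\mu(B(x,\delta_r/16))}\geq\theta_D\,p(r)-6\ell(r,p(r))-c_0-2.\]
If $n\geq p(r)$, then~\eqref{eq:prof} is trivial. Otherwise $\ell(r,n)\leq\ell(r,p(r))$, and~\eqref{eq:prof} follows.
\end{proof}

Log-cardinality and $\gamma_2$ are sensitive to bounded changes of precision, so they are not given by dimension functionals. The known theorems for them are nevertheless instances of Theorem~\ref{thm:prof}, as we explain in the appendix.

We now determine which pointwise dimensions have a nonlinear Dvoretzky theorem. We use the convention $0\cdot\infty=0$.

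\begin{defn}[Dvoretzky ratio and scaling ratio]
Let $\Phi$ be a dimension functional. Its \emph{Dvoretzky ratio} $R_\Phi(D)$ is the largest $\kappa\in[0,1]$ such that, for every compact metric space $X$,
\[\sup\{\dim^\Phi(S)\mid S\subseteq X\text{ is compact and $D$-ultrametric}\}\geq\kappa\dim^\Phi(X).\]
For $\theta\in(0,1]$, its \emph{scaling ratio} $\kappa_\Phi(\theta)$ is the largest $\kappa\in[0,1]$ such that $\Phi(\theta p)\geq\kappa\,\Phi(p)$ for every profile $p$.
\end{defn}

Both ratios are nondecreasing, and $\kappa_\Phi(\theta^j)\geq\kappa_\Phi(\theta)^j$ for all $j\geq1$.

\begin{theorem}[characterization theorem]\label{thm:char}
For every dimension functional $\Phi$ and every $D>2$,
\[\kappa_\Phi(\theta_D)\leq R_\Phi(D)\leq\kappa_\Phi\Big(1-\frac{1}{2D+2}\Big).\]
\end{theorem}

The upper bound comes from a space that is tailored to a given profile. It is built by iterated metric composition, as are the examples in~\cite{BLMN,MN}, and its analysis is in the appendix.

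\begin{lemma}\label{lem:example}
For every $D>2$ and every profile $p$, there is a compact metric space $X_p$ such that, for every dimension functional $\Phi$,
\begin{enumerate}
\item $\dim^\Phi(X_p)\geq\Phi(p)$, and
\item $\dim^\Phi(S)\leq\Phi\big((1-\frac{1}{2D+2})\,p\big)$ for every $D$-ultrametric set $S\subseteq X_p$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $X$ be compact, let $s<\dim^\Phi(X)$, and take $\delta_r=2^{-r}$. Then $X$ realizes the class $\cP_s$ of~\eqref{eq:class}. Let $S$ be given by Theorem~\ref{thm:prof}. For every oracle $A$,~\eqref{eq:prof} and Observation~\ref{obs:absorb} give $x\in S$ and $p\in\cP_s$ with $\theta_Dp\preceq p^A_x$. Hence
\[\Phi(p^A_x)\geq\Phi(\theta_Dp)\geq\kappa_\Phi(\theta_D)\,s.\]
Thus $\dim^\Phi(S)\geq\kappa_\Phi(\theta_D)\,s$. Letting $s$ increase to $\dim^\Phi(X)$ proves the lower bound.

For the upper bound, Lemma~\ref{lem:example} tells us that, for every profile $p$,
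\[R_\Phi(D)\,\Phi(p)\leq R_\Phi(D)\dim^\Phi(X_p)\leq\Phi\Big(\Big(1-\frac{1}{2D+2}\Big)p\Big).\qedhere\]
\end{proof}

The proof of the lower bound applies unchanged to analytic subsets of $X$. The following corollary is our answer to the question of Mendel and Naor.

\begin{corollary}\label{cor:answer}
For every dimension functional $\Phi$, the following are equivalent.
\begin{enumerate}
\item $R_\Phi(D)>0$ for some $D$.
\item $R_\Phi(D)>0$ for all $D>2$.
\item There is a $\kappa>0$ such that $\Phi(p/2)\geq\kappa\,\Phi(p)$ for every profile $p$.
\end{enumerate}
Moreover, $R_\Phi(D)\to1$ as $D\to\infty$ if and only if $\kappa_\Phi(\theta)\to1$ as $\theta\to1^-$.
\end{corollary}
\begin{proof}
Since $\kappa_\Phi$ is nondecreasing and $\kappa_\Phi(\theta^j)\geq\kappa_\Phi(\theta)^j$, it is positive at one point of $(0,1)$ if and only if it is positive at all of them. Now apply Theorem~\ref{thm:char}.
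\end{proof}

The examples of Section~\ref{sec:point} show three different behaviors. In examples 1 and 3 we have $\kappa_\Phi(\theta)=\theta$, so for $D>9$,
\[1-\frac9D\leq R_\Phi(D)\leq1-\frac{1}{2D+2}.\]
In example 2 we have $\kappa_\Phi(\theta)=1$, so $R_\Phi(D)=1$ at every distortion $D>2$. In example 4, the profile $p(r)=r+\sqrt r$ shows that $\kappa_\Phi(1/2)=0$, so $R_\Phi(D)=0$ for all $D$.

Lower Minkowski dimension scales linearly with the number of bits, just as Hausdorff dimension does. It differs in that it lets different parts of a space supply the bits at different scales. An almost ultrametric subset may be unable to visit all of these parts.

\begin{theorem}[failure for lower Minkowski dimension]\label{thm:mink}
There is a countable compact metric space $X$, with lower and upper Minkowski dimension 1, in which every nonempty subset that has a bi-Lipschitz embedding into Hilbert space has lower Minkowski dimension 0.
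\end{theorem}
\begin{proof}
For $j\geq2$, let $F_j=\{0,1\}^{(j+1)!}$. Put distinct strings in $F_j$ at distance $2^{-\max\{j!,\,k\}}$, where $k$ is the length of their longest common prefix. This is an ultrametric with diameter at most $2^{-j!}$.

For $m\geq1$, identify the integers $j\in[2^m,2^{m+1})$ with the vertices of the Hamming cube $\{0,1\}^m$, and let $\sigma_m=2^{-(2^m)!}$. Let $Y_m$ be the disjoint union of the sets $F_j$ for these $j$. Put points of $F_i$ and $F_j$ at distance $\sigma_m\Ham(i,j)$ when $i\neq j$. This is a metric on $Y_m$, because each of these $F_j$ has diameter at most $\sigma_m$. The diameter $d_m=m\sigma_m$ of $Y_m$ decreases to 0. Finally, let $X=\{o\}\cup\bigcup_mY_m$, where each point of $Y_m$ is at distance $d_m$ from $o$ and from every point of $Y_{m'}$ with $m'>m$. Then $X$ is a countable compact metric space.

Fix $j\in[2^m,2^{m+1})$. The sets $F_i$ with $i<j$ have at most $2^{j!+1}$ points in total. There are at most $4j$ sets $F_i$ with $j<i<2^{m+2}$, and each has diameter at most $2^{-(j+1)!}$. The rest of $X\setminus F_j$ has diameter $d_{m+2}\leq2^{-(j+1)!}$. Hence
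\begin{equation}\label{eq:rest}
N\big(X\setminus F_j,\,2^{-(j+1)!}\big)\leq2^{j!+1}+4j+1.
\end{equation}
For $j!<r\leq(j+1)!$ we have $N(F_j,2^{-r})=2^r$. Together with~\eqref{eq:rest}, this shows that both Minkowski dimensions of $X$ are 1.

Now suppose that $S\subseteq X$ embeds into Hilbert space with distortion $D<\infty$. If $S$ meets every $F_j$ in $Y_m$, then it contains a scaled copy of the Hamming cube $\{0,1\}^m$. By Enflo's theorem~\cite{Enf}, every embedding of this cube into Hilbert space has distortion at least $\sqrt m$, so $m\leq D^2$. Therefore $S$ is disjoint from $F_j$ for infinitely many $j$. Along these $j$,~\eqref{eq:rest} gives
\[\frac{\log N(S,2^{-(j+1)!})}{(j+1)!}\leq\frac{j!+O(1)}{(j+1)!}\to0.\qedhere\]
\end{proof}

\section{Conclusion}

For dimensions that are determined point by point, a nonlinear Dvoretzky theorem is a statement about bits. An almost ultrametric subset can keep a fixed fraction of them at all precisions simultaneously, and in general it can do no better.

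We leave three questions open. First, our Frostman principle assumes a compact ambient space, which makes the sets $N_r$ finite and the space of weights reflexive. We do not know whether it holds for analytic subsets of all complete separable spaces. Second, we do not know whether the term $\log(r+2)$ in~\eqref{eq:frost} can be removed. This matters only for profiles that grow very slowly. Finally, it would be interesting to have a criterion like Corollary~\ref{cor:answer} for dimensions, such as the Minkowski dimensions, that are not pointwise.

\begin{thebibliography}{99}
\bibitem{ADS} L. Ambrosio, S. Di Marino, and G. Savar\'e. On the duality between $p$-modulus and probability measures. \emph{J. Eur. Math. Soc.} 17, 2015.
\bibitem{BLMN} Y. Bartal, N. Linial, M. Mendel, and A. Naor. On metric Ramsey-type phenomena. \emph{Ann. of Math.} 162, 2005.
\bibitem{BFM} J. Bourgain, T. Figiel, and V. Milman. On Hilbertian subsets of finite metric spaces. \emph{Israel J. Math.} 55, 1986.
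\bibitem{Cut} C. D. Cutler. Strong and weak duality principles for fractal dimension in Euclidean space. \emph{Math. Proc. Cambridge Philos. Soc.} 118, 1995.
\bibitem{Enf} P. Enflo. On the nonexistence of uniform homeomorphisms between $L_p$-spaces. \emph{Ark. Mat.} 8, 1969.
\bibitem{Fug} B. Fuglede. Extremal length and functional completion. \emph{Acta Math.} 98, 1957.
\bibitem{How} J. D. Howroyd. On dimension and on the existence of sets of finite positive Hausdorff measure. \emph{Proc. London Math. Soc.} 70, 1995.
\bibitem{JP} H. Joyce and D. Preiss. On the existence of subsets of finite positive packing measure. \emph{Mathematika} 42, 1995.
\bibitem{Kec} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{LL} J. H. Lutz and N. Lutz. Algorithmic information, plane Kakeya sets, and conditional dimension. \emph{ACM Trans. Comput. Theory} 10, 2018.
\bibitem{LLM} J. H. Lutz, N. Lutz, and E. Mayordomo. Extending the reach of the point-to-set principle. arXiv preprint, 2020.
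\bibitem{MZ} J. Mal\'y and O. Zindulka. Mapping analytic sets onto cubes by little Lipschitz functions. \emph{Eur. J. Math.} 5, 2019.
\bibitem{Men} M. Mendel. Regular ultrametric skeletons. arXiv:2607.18525, 2026.
\bibitem{MN07} M. Mendel and A. Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.} 9, 2007.
\bibitem{MN} M. Mendel and A. Naor. Ultrametric subsets with large Hausdorff dimension. \emph{Invent. Math.} 192, 2013. Numbering as in arXiv:1106.0879.
\bibitem{MN2} M. Mendel and A. Naor. Ultrametric skeletons. \emph{Proc. Natl. Acad. Sci. USA} 110, 2013.
\bibitem{Miy} K. Miyabe. Ball codes: A coding characterization of Hausdorff and packing dimensions. arXiv:2608.29561, 2026.
\bibitem{NT} A. Naor and T. Tao. Scale-oblivious metric fragmentation and the nonlinear Dvoretzky theorem. \emph{Israel J. Math.} 192, 2012.
\bibitem{Tal} M. Talagrand. Regularity of Gaussian processes. \emph{Acta Math.} 159, 1987.
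\end{thebibliography}

\appendix

\section{Proofs from Section 3}

\begin{observation}\label{obs:convert}\leavevmode
\begin{enumerate}
\item For every oracle $A$ there is a measure $\mu$ with support $X$ such that, for all $x$ and $r$,
\[p^\mu_x(r)\leq p^A_x(r)+2\log(p^A_x(r)+2).\]
\item For every measure $\mu$ there is an oracle $A$ such that $p^A_x(r)\leq t+2\ell(r,t)+c_0$ whenever $t=\lceil p^\mu_x(r+2)\rceil$ is finite.
\end{enumerate}
\end{observation}
\begin{proof}
For the first statement, place mass $2^{-n}(n+2)^{-2}$ at $f(w)$ for each string $w$ with $\C^A(w)=n$. The total mass is less than 1, so normalizing only increases the masses.

For the second, consider the points $x$ with $\mu(B(x,2^{-r-2}))\geq2^{-t}$. Choose a maximal set of them at mutual distances greater than $2^{-r-1}$. It has at most $2^t$ elements. Move each element by less than $2^{-r-1}$ into $Q$ to obtain $F_{r,t}$, and apply Observation~\ref{obs:code}.
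\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classical}]
The first statement follows from Observations~\ref{obs:convert} and~\ref{obs:absorb}.

For the second, let $\lambda$ be a Lipschitz constant for $g$, choose $c\in\N$ with $2^c\geq4\lambda$, and let $A$ be an oracle. Fix $r$ and $t$. For each string $w$ of complexity $t$ such that $B^\circ(f(w),2^{-r-c})$ meets $E$, choose a point $y$ in this intersection. Then choose a point of the dense set of the target space at distance less than $2^{-r-1}$ from $g(y)$. Let $F_{r,t}$ consist of these at most $2^t$ points. If $x\in E$ and $t=p^A_x(r+c)$, then the distance from $g(x)$ to $F_{r,t}$ is less than $\lambda2^{1-r-c}+2^{-r-1}\leq2^{-r}$. By Observations~\ref{obs:code} and~\ref{obs:absorb}, there is an oracle $A'$ with $p^{A'}_{g(x)}\preceq p^A_x$ for all $x\in E$.
\end{proof}

\section{Proofs from Section 4}

We use Choquet's capacitability theorem in the following form~\cite[Theorem 30.13]{Kec}. Let $\gamma$ be a monotone $[0,\infty]$-valued function on the subsets of a Polish space, and suppose that
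\begin{enumerate}
\item[(i)] for every compact set $L$, the value $\gamma(L)$ is finite and is the infimum of $\gamma(O)$ over the open sets $O\supseteq L$, and
\item[(ii)] $\gamma(\bigcup_jZ_j)=\sup_j\gamma(Z_j)$ for every increasing sequence of sets $Z_j$.
\end{enumerate}
Then $\gamma(W)=\sup\{\gamma(L)\mid L\subseteq W\text{ is compact}\}$ for every analytic set $W$.

\begin{proof}[Proof of Lemma~\ref{lem:cap}]\leavevmode
\begin{enumerate}
\item Clearly $\capa$ is monotone. A compact set is covered by finitely many cells, so its capacity is finite. Each $G_w$ is lower semicontinuous. Hence, if $G_w\geq1$ on $L$ and $\varepsilon>0$, then $O=\{(1+\varepsilon)G_w>1\}$ is an open superset of $L$ with $\capa(O)\leq(1+\varepsilon)\|w\|$. This proves (i).

For (ii), we may assume that $s=\sup_j\capa(Z_j)$ is finite. Let $\varepsilon>0$, and choose $w_j\geq0$ with $G_{w_j}\geq1$ on $Z_j$ and $\|w_j\|\leq s+\varepsilon$. The space $\{w\mid\|w\|<\infty\}$ is an $\ell^2$-sum of finite-dimensional normed spaces, so it is reflexive. Thus a subsequence of $(w_j)$ converges weakly to some $w\geq0$ with $\|w\|\leq s+\varepsilon$. By Mazur's lemma there is, for each $j\in\N$, a convex combination $v_j$ of $\{w_k\mid k\geq j\}$ with $\|v_j-w\|\leq\varepsilon2^{-j}$. Since the sets $Z_k$ increase, $G_{v_j}\geq1$ on $Z_j$. Now let
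\[v=w+\sum_{j\in\N}|v_j-w|.\]
Then $v\geq v_j$ for all $j$, so $G_v\geq1$ on $\bigcup_jZ_j$. Also $\|v\|\leq s+3\varepsilon$. This proves (ii), and Choquet's theorem applies.

\item For a continuous function $g:L\to\mathbb{R}$, let
\[\psi(g)=\inf\{\|w\|\mid w\geq0\text{ and }G_w\geq g\text{ on }L\}.\]
Then $\psi$ is finite and sublinear, $\psi(1)=\capa(L)$, and $\psi(g)=0$ whenever $g\leq0$. By the Hahn--Banach theorem, there is a linear functional $\Lambda\leq\psi$ with $\Lambda(1)=\capa(L)$. If $g\geq0$, then $\Lambda(-g)\leq\psi(-g)=0$, so $\Lambda$ is positive. It is therefore integration against a finite Borel measure $\nu_0$ on $L$ with total mass $\capa(L)$.

If $g$ is continuous and $0\leq g\leq\mathbf{1}_{U(r,t,z)}$ on $L$, then taking $w$ to be the indicator of the triple $(r,t,z)$ shows that $\Lambda(g)\leq1/b(r,t)$. Since cells are open, it follows that $\nu_0(U(r,t,z))\leq1/b(r,t)$. Let $\nu=\nu_0/\capa(L)$.\qedhere
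\end{enumerate}
\end{proof}

\section{Proofs from Section 5}

\begin{observation}\label{obs:ham}
Let $\Sigma$ be an alphabet with $N$ letters, let $m>D$ be an integer, and give $\Sigma^m$ the Hamming metric. Every $D$-ultrametric set $T\subseteq\Sigma^m$ has at most $mN^{m-1}$ elements.
\end{observation}
\begin{proof}
Suppose that $|T|>mN^{m-1}$. Repeatedly delete any point that is the only remaining point of $T$ on some line parallel to an axis. Each of the $mN^{m-1}$ such lines causes at most one deletion, so some points survive. Every survivor has a surviving neighbor in every coordinate direction. Hence there are $x^0,\ldots,x^m\in T$ such that $x^{i-1}$ and $x^i$ differ exactly in coordinate $i$. An ultrametric $u$ with $\Ham\leq u\leq D\cdot\Ham$ would then give
\[m=\Ham(x^0,x^m)\leq u(x^0,x^m)\leq\max_iu(x^{i-1},x^i)\leq D,\]
a contradiction.
\end{proof}

\begin{construction}\label{cons}
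Given $D>2$ and a profile $p$, let $m=\lfloor D\rfloor+1$ and $e=\lceil\log m\rceil+1$. Let $P_{-1}=0$, and for $k\in\N$ let
\[P_k=2em\left\lfloor\frac{p(ek)}{2em}\right\rfloor,\]
so that $p(ek)-2em\leq P_k\leq p(ek)$. Let $\Sigma_k$ be an alphabet with $2^{(P_k-P_{k-1})/m}$ letters. This number is either 1 or at least $2^{2e}\geq m^2$. Let
\[X_p=\prod_{k\in\N}\Sigma_k^m.\]
For distinct $x,y\in X_p$, put $\rho(x,y)=2^{-ek}\,\Ham(x_k,y_k)/m$, where $k$ is least with $x_k\neq y_k$. This completes the construction.
\end{construction}

The distances determined at index $k$ lie in $[2\cdot2^{-e(k+1)},2^{-ek}]$. It follows that $\rho$ is a metric and that it induces the product topology, so $X_p$ is compact. A \emph{$k$-cylinder} is a set obtained by fixing $x_0,\ldots,x_k$. There are $2^{P_k}$ of them. Each is open and has diameter at most $2^{-e(k+1)}$, and each contains $B(x,2^{-e(k+1)})$ for all of its points $x$.

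\begin{proof}[Proof of Lemma~\ref{lem:example}]
Let $X_p$ be as in Construction~\ref{cons}.
\begin{enumerate}
\item Let $\mu$ be the product of the uniform measures. Given $r$, let $k=\lceil r/e\rceil$. Then $r\leq ek$ and $e(k+1)\leq r+2e$, so for all $x\in X_p$,
\[p^\mu_x(r+2e)\geq P_k\geq p(r)-2em.\]
Apply Lemma~\ref{lem:point} to the $(1,1)$-skeleton $X_p$. By Observation~\ref{obs:absorb}, it gives for every oracle $A$ a point $x$ with $p\preceq p^A_x$. Hence $\dim^\Phi(X_p)\geq\Phi(p)$.

\item Let $S\subseteq X_p$ be $D$-ultrametric, and let $\theta=1-\frac{1}{2D+2}$, so that $\theta\geq1-\frac{1}{2m}$. Fix $x_0,\ldots,x_{k-1}$, and let $T\subseteq\Sigma_k^m$ be the set of values of $x_k$ among the points of $S$ with this prefix. Choosing one point of $S$ for each value gives a scaled copy of $T$ in $S$, so $T$ is $D$-ultrametric. If $|\Sigma_k|>1$, then $|\Sigma_k|\geq m^2$, and Observation~\ref{obs:ham} gives
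\[|T|\leq m|\Sigma_k|^{m-1}\leq|\Sigma_k|^{m-1/2}\leq2^{\theta(P_k-P_{k-1})}.\]
The resulting bound also holds when $|\Sigma_k|=1$. By induction, $S$ meets at most $2^{\theta P_k}$ of the $k$-cylinders.

Given $r$, let $k=\lfloor r/e\rfloor$, and let $F_{r,0}$ contain one point of $Q$ from each $k$-cylinder that meets $S$. These cylinders have diameter less than $2^{-r}$, and $P_k\leq p(r)$. Observation~\ref{obs:code} thus gives an oracle $A$ with
\[p^A_x(r)\leq\theta p(r)+2\ell(r,0)+c_0\]
for all $x\in S$ and all $r$. Hence $p^A_x\preceq\theta p$ for all $x\in S$, and $\dim^\Phi(S)\leq\Phi(\theta p)$.\qedhere
\end{enumerate}
\end{proof}

We close by locating the known theorems for cardinality and $\gamma_2$ within Theorem~\ref{thm:prof}. Neither is needed above.

Suppose first that $X$ has $n\geq2$ points, and let every $\delta_r$ be less than the least distance in $X$. Let $p(0)=\lfloor\log n\rfloor$ and $p(r)=0$ for $r>0$. Fewer than $n$ strings have complexity below $p(0)$, so $X$ realizes $\{p\}$. Applying~\eqref{eq:prof} to an oracle that lists $S$ gives $\log|S|\geq\theta_D\log n-O(\log\log(n+2))$.

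Suppose next that $X$ has diameter 1. For compact $Y\subseteq X$, let
\[\gamma_2(Y)=\inf_\mu\sup_{x\in Y}\int_0^\infty\sqrt{\log\frac{1}{\mu(B(x,\delta))}}\,d\delta,\]
where $\mu$ ranges over the measures on $Y$. Let $\Gamma(p)=\sum_r2^{-r}\sqrt{p(r)}$. By Observation~\ref{obs:convert}, with atoms moved to nearest points of $Y$, the quantities $1+\gamma_2(Y)$ and $1+\inf_A\sup_{x\in Y}\Gamma(p^A_x)$ agree up to absolute constant factors. Apply Theorem~\ref{thm:prof} with $D=18$, $\delta_r=2^{-r}$, and the classes $\{p\mid\Gamma(p)>s\}$. Since $\sum_r2^{-r}\sqrt{\log(r+2)}$ converges, we obtain an $18$-ultrametric set $S$ with $\gamma_2(S)\geq c\,\gamma_2(X)-c'$, for absolute constants $c,c'>0$. When $\gamma_2(X)\leq2c'/c$, two points at distance 1 already retain a constant fraction of $\gamma_2(X)$. This is Talagrand's theorem.

\end{document}
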